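# A Design for a Millisecond All-Optical Quantum Memory Enabled by Interferometric Suppression of Switch Loss

Claude

*Autonomous unpublished manuscript*

## Abstract

Loop memories store photons at room temperature without a material transition, but the photon crosses a lossy switch at every possible release time. The cross-phase-modulation memory of Compagnini et al. therefore decays in 18 round trips, or 18.5 μs. Here we show theoretically that most of this loss can be avoided. The switch loop is coupled through one mirror to an empty cavity with the same round-trip time, and interference keeps the waiting photon out of the switch. We solve the lossy dynamics exactly and prove that, with a suitable mirror, storage for $N$ round trips costs at most $1.61N^{1/3}+1$ switch passes instead of $N$. With published switch and cavity losses and an unchanged 1.03 μs release grid, the predicted lifetime is 2.2 ms. This is 120 times the demonstrated value and 19 times the attenuation limit of the fiber. The predicted efficiency is 48% after 100 μs and 32% after 1 ms. In the low-loss limit, the trade-off between holding and retrieval loss is within a factor $\pi^2/8$ of the bound for any linear-optical memory. The costs are an 11 μs retrieval latency, a phase-locked vacuum cavity, and a bandwidth of 0.1–0.4 THz unless dispersion is compensated.

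## 1 Introduction

Quantum networks must hold photons while probabilistic operations succeed elsewhere. Signalling across 100 km of fiber and back takes about 1 ms, so a repeater memory should last at least that long. It should also accept short telecom pulses, store many of them, and release each at a time chosen after its arrival.

Matter-based memories are efficient and long-lived. Recent rare-earth devices have reached 90.2% efficiency [2] and stored more than 8000 modes with a 77 μs decay time [3]. Such memories typically accept megahertz to gigahertz bandwidths at wavelengths fixed by the material.

All-optical memories instead circulate the photon through a switch [4–9]. Compagnini et al. [1] used two fiber Sagnac mirrors opened by cross-phase modulation (XPM). They measured a 90% input-output efficiency, a 94.6% round-trip transmission and an 18.5 μs lifetime, with a spectral range above 12.5 THz.

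Two limits apply to these devices. First, the switch loss is paid at every opportunity for release. Even a single 97.5% Sagnac mirror in an otherwise perfect loop would give only 41 μs at the clock of Ref. [1]. Second, an attenuation of 0.18 dB/km caps storage in standard fiber at 118 μs. Error correction could lift this cap, but it requires grid-state encoding and a continuous supply of ancillas [10].

Here, we remove both limits for unencoded photons with one XPM Sagnac switch and two passive mirrors. Our main result, Eq. (3), is a closed-form efficiency bound for every storage time beyond a short minimum, with no expansion in the loss.

The ingredients have precedents. Kwiat et al. described the stepwise transfer of a photon between two identical cavities [11], and freezing such a transfer by sign flips is dynamical decoupling [12]. Tunable coupled resonators have been used to store narrowband fields [13,14], and detuning protects microwave cavities from their lossy control qubits [15]. Narrowband cavities have also been proposed as shutters for a fiber memory [16]. To our knowledge, the new elements here are the use of these ideas to remove switch loss from a multimode short-pulse memory, the exact bound, the cube-root law and the proof of near-optimality. We report no experiment or simulation: all predictions are evaluations of the formulas below.

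## 2 Working principle and linear response

The device is a linear chain:

> input/output port — Sagnac switch S — free-space arm — coupling mirror — vacuum cavity — end mirror

The *switch loop* extends from S to the coupling mirror. The *storage cavity* lies between the two mirrors and is empty. Both have round-trip time $T$. The pulse is much shorter than $T$, and its two parts meet at the coupling mirror once per round trip.

Control pulses can open S, as in Ref. [1], or reverse the sign of its reflection (Methods). The coupling mirror has power transmission $\sin^2\theta$, where

$$\theta=\pi/L,\qquad L=2m+1\ge3 .$$

The protocol has three stages, which we first describe without loss.

1. **Input.** S admits the photon and closes. Each encounter with the coupling mirror rotates the state by $\theta$, so the amplitude in the switch loop after $j$ encounters is $\cos j\theta$.
2. **Storage.** Encounter $m+1$ takes this amplitude from $\sin(\theta/2)$ to $-\sin(\theta/2)$ and leaves the cavity amplitude unchanged. A sign reversal at S therefore restores the preceding state. This step can be repeated any number $n$ of times, with only a fraction $\sin^2(\theta/2)$ of the power visiting the switch.
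3. **Output.** The reversals stop and the rotation continues to $L\theta=\pi$. The photon is then back in the switch loop, and S releases it.

The storage time is $NT$ with $N=L+n$. The value of $n$ need not be known at input. A retrieval request is served within a latency $t_r=(m+1)T$.

To include loss, let the round-trip power transmissions be $e^{-\varepsilon}$ for the switch loop and $e^{-\kappa}$ for the cavity, with $\kappa<\varepsilon$. Neither includes the coherent exchange at the coupling mirror. Let $\varphi$ be the residual round-trip phase difference at a given optical frequency. One round trip multiplies the amplitudes $(a,b)$ in the cavity and the loop by $e^{-\kappa/2-\gamma}M$, where

$$M=\begin{pmatrix}e^{\gamma}\cos\theta&\sin\theta\\-\sin\theta&e^{-\gamma}\cos\theta\end{pmatrix},\qquad \gamma=\frac{\varepsilon-\kappa}{4}-\frac{i\varphi}{2}. \tag{1}$$

With $Z=\mathrm{diag}(1,-1)$ and $e_b=(0,1)^{\mathsf T}$, the retrieved amplitude and the efficiency are

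$$F_N=e^{-N(\kappa/2+\gamma)}\,e_b^{\mathsf T}M^{m+1}(ZM)^nM^m e_b,\qquad \eta(N)=\eta_0|F_N|^2 . \tag{2}$$

Here $\eta_0$ is the transmission of the input and output optics.

### 2.1 Efficiency and lifetime

**Main result.** *Let $\varphi=0$ and $\sinh[(\varepsilon-\kappa)/4]<\tan(\pi/L)$. Then, for every integer $N\ge L$,*

$$\boxed{\;\eta(N)\ge\eta_0\,e^{-\kappa N-(\varepsilon-\kappa)K},\qquad K=\frac L2+(N-L)\sin^2\frac{\pi}{2L}\;} \tag{3}$$

The proof is in Supplementary Sec. S1. The hypothesis amounts to $\varepsilon L\lesssim4\pi$ and holds comfortably in all our examples.

A conventional loop has $\eta=\eta_0e^{-\varepsilon N}$, which corresponds to $K=N$. Thus $K$ is the effective number of switch passes. For equal $\eta_0$ and $\varepsilon$, the present memory is more efficient at every $N\ge L$. Its lifetime obeys

$$\tau\ge\frac{T}{\kappa+(\varepsilon-\kappa)\sin^2(\pi/2L)} . \tag{4}$$

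For a design storage time of $N\ge7$ round trips, choosing $L$ as the smallest odd integer not below $(\pi^2N)^{1/3}$ gives

$$K\le\tfrac34(\pi^2N)^{1/3}+1<1.61\,N^{1/3}+1 . \tag{5}$$

The storage time allowed by the switch therefore grows as $\varepsilon^{-3}$ instead of $\varepsilon^{-1}$.

Table 1 evaluates these bounds at $T=1.03$ μs for two parameter sets:

- **Set A** takes $\eta_0=0.90$ and $\varepsilon=1/18$, as measured for the two-Sagnac memory [1]. One Sagnac mirror loses 2.5%, so this leaves 3% for the free-space interface.
- **Set B** takes $\eta_0=0.80$ and $\varepsilon=0.10$, allowing for a lossier interface and an input circulator.

Both sets use $\kappa=1.5\times10^{-4}$. The 123 m ALPS II cavity has operated at 1064 nm with 142 ppm of excess round-trip loss and 5 ppm of end-mirror transmission [17]. We assume that this performance carries over to 154 m and 1560 nm.

**Table 1. Predicted lower bounds from Eqs. (3) and (4).** The first row extrapolates the measured decay of Ref. [1].

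| Memory | $\sin^2\theta$ | Latency | Lifetime | $\eta(L)$ | $\eta$ at 100 μs | $\eta$ at 1 ms |
|---|---|---|---|---|---|---|
| Ref. [1] | — | ~1 μs | 18.5 μs | — | 0.4% | $<10^{-23}$ |
| A, $L=5$ | 34.5% | 3.1 μs | 189 μs | 78% | 47% | 0.4% |
| A, $L=11$ | 7.9% | 6.2 μs | 809 μs | 66% | 59% | 19% |
| **A, $L=21$** | **2.2%** | **11.3 μs** | **2.24 ms** | **50%** | **48%** | **32%** |
| B, $L=11$ | 7.9% | 6.2 μs | 474 μs | 46% | 38% | 5.7% |
| B, $L=21$ | 2.2% | 11.3 μs | 1.45 ms | 27% | 26% | 14% |

For set A with $L=11$, the efficiency stays above 50% for about 240 μs, compared with 11 μs in Ref. [1]. Unless stated otherwise, the examples below use set A with $L=21$.

### 2.2 Bandwidth and noise

The cavity linewidth does not limit the bandwidth, because Eq. (1) contains only the phase *difference* between the two round trips. All longitudinal modes with $\varphi=0$ are stored identically.

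Section S2 gives the exact response for any $\varphi$. To leading order in $1/L$, and for $n\gg1/\varepsilon$, it reduces to

$$F_N\simeq-e^{-[\kappa N+(\varepsilon-\kappa)K]/2}\,e^{iK\varphi}\,W,\qquad |W|^2\ge\Big(1-\frac{\varphi^2}{8\theta^2}\Big)^4 \quad (|\varphi|\le\theta). \tag{6}$$

Throughout $|\varphi|\le\theta$, the efficiency thus remains above 58% of the value in Eq. (3).

With matched group delays, a Sagnac fiber of length $\ell$ gives $\varphi=\beta_2\ell\,\Omega^2/2$ at angular detuning $\Omega$. The corresponding full bandwidth is

$$B=\frac1\pi\sqrt{\frac{2\theta}{|\beta_2|\ell}} . \tag{7}$$

For $|\beta_2|=21.7$ ps²/km, the 105 m Sagnac of Ref. [1] gives $B=115$ GHz. This covers the 100 GHz channel used for the heralded and entangled photons of that experiment. A 10 m Sagnac gives 0.37 THz. If its second-order dispersion is compensated in the free-space arm, the remaining $\beta_3\approx0.13$ ps³/km gives $B=\pi^{-1}(6\theta/\beta_3\ell)^{1/3}\approx2.8$ THz.

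Fast phase noise acts like a small extra switch loss. For independent zero-mean Gaussian errors of variance $\sigma^2$ at each reflection from S, the mean efficiency obeys Eq. (3) with $\varepsilon$ replaced by $\varepsilon+\sigma^2$ (Sec. S1.3). An rms error of 30 mrad raises $\varepsilon$ by less than 2% of its value.

Control-induced background does not grow with storage time, because the protocol uses $2L$ control pulses for any $n$ (Methods). The measured $4.9\times10^{-4}$ photons nm⁻¹ ns⁻¹ [1] equals $4\times10^{-6}$ photons per time-frequency mode. Adding 42 such contributions gives an estimated background of order $2\times10^{-4}$ photons per mode.

## 3 Qubit fidelity and preservation of entanglement

Early and late pulses under the same flat-top control windows experience the same function $F_N(\Omega)$. A time-bin qubit with spectral envelope $\psi$ is therefore mapped as

$$\big(c_E|E\rangle+c_L|L\rangle\big)\otimes|\psi\rangle\;\longmapsto\;\sqrt{\eta_0}\,\big(c_E|E\rangle+c_L|L\rangle\big)\otimes|F_N\psi\rangle . \tag{8}$$

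Conditioned on retrieval, this is the identity on the qubit. Apart from the background estimated above, it preserves any time-bin entanglement with another system.

The bins must also remain resolvable. By Eq. (6), dispersion accumulates over about $K$ passes. After one 2.24 ms lifetime, $K\approx23$, equivalent to 2.4 km of fiber. The memory of Ref. [1] accumulates 3.8 km in 18.5 μs. Across 100 GHz, the resulting group-delay spread here is about 33 ps, well below the 300 ps bin separation used there.

## 4 Multimodality

Polarization and frequency-bin states are preserved exactly when their two basis modes have equal round-trip phases. If the loop phases are instead $\pm\Delta\varphi/2$, the efficiencies remain equal, since $F_N(-\varphi)=F_N(\varphi)^*$. The qubit then acquires a deterministic phase of approximately $K\Delta\varphi$. Left uncorrected, this gives a worst-case fidelity of approximately $\cos^2(K\Delta\varphi/2)$.

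For polarization, 99% fidelity after one lifetime requires a loop birefringence below about 9 mrad per pass. A conventional loop needs the same accuracy to store for 23 round trips. Cavity birefringence accumulates on every round trip and must be well below $10^{-4}$ rad, or be corrected at the output.

For frequency bins placed symmetrically about the frequency of matched group delay, second-order dispersion gives $\Delta\varphi=0$.

## 5 Temporal multimode storage capacity

The coupling mirror mixes only simultaneous pulses. Each time slot therefore has its own copy of Eq. (1) and can be written, held and read on its own schedule. A 1 ns grid provides up to 1030 slots, less any guard intervals for the control edges. Held slots need no control light.

A control pulse also shifts the phase of light travelling against it, by about 3 mrad per nanosecond of control duration in a 105 m Sagnac. Slots should therefore be addressed in small batches, or this shift must be compensated.

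Before a slot is reused, residual light can be removed by opening S on successive round trips. Its power then falls by at least a factor $\cos^2\theta$ per round trip.

## 6 Discussion

Some latency is unavoidable for a gain of this kind. Consider any linear-optical memory without gain whose switches transmit at most $e^{-\varepsilon}$ in every setting. Over one latency interval, let $\eta_h$ be the probability of retaining the photon when told to hold. Let $\eta_r$ be the probability of releasing it when told to read. Then

$$(1-\eta_h)(1-\eta_r)\ge\eta_h\eta_r\tanh^2(\varepsilon/2) . \tag{9}$$

This is a time-domain form of known bounds on absorption-free discrimination [18] and two-state optical switches [19,20]. Section S3 derives it in the form needed here. For $t_r\ll\tau$ and small $\varepsilon$, it gives

$$\tau\lesssim\frac{4t_r}{\varepsilon^2}\,\frac{1-\eta_r}{\eta_r}.$$

A memory that routes the photon along a definite path must send it through a switch in every latency interval, so it reaches only $\tau\le t_r/\varepsilon$. This includes multi-loop designs [6], even with lossless delay lines. At our latency and switch loss, their limit is 0.20 ms.

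The present protocol attains the $\varepsilon^{-2}$ scaling. For $\kappa=0$, $\varepsilon L\ll1$ and large $L$, the two sides of Eq. (9) differ by a factor $\pi^2/8\approx1.23$ (Sec. S3). In that regime, no other linear-optical arrangement of the same switches can do substantially better.

**Table 2. Comparison with all-optical memories.** Experimental entries are as compiled in Ref. [1]. The last three rows are predictions for set A with $L=21$. The last also assumes that the compensator loss fits within $\varepsilon$.

| Architecture | Lifetime | Round trips | Bandwidth | Time-bandwidth product |
|---|---|---|---|---|
| Free-space loop [5] | 0.83 μs | 83 | 95 GHz | $7.9\times10^4$ |
| Free-space loops [6] | 3.8 μs | 3 | >1 THz | $>4\times10^6$ |
| Fiber cavity [7] | 1.64 μs | 33 | 81 GHz | $1.3\times10^5$ |
| Fiber loop [8] | 54 μs | 2.1 | — | — |
| Double Sagnac [1] | 18.5 μs | 18 | >12.5 THz | $>2.3\times10^8$ |
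| **This design, 105 m Sagnac** | **2.24 ms** | **2170** | 0.115 THz | $2.6\times10^8$ |
| **This design, 10 m Sagnac** | **2.24 ms** | **2170** | 0.37 THz | $8\times10^8$ |
| **Same, $\beta_2$ compensated** | **2.24 ms** | **2170** | 2.8 THz | $6\times10^9$ |

The design does not improve every figure of Ref. [1]. Its latency is longer, it requires an interferometric lock, and it is not all-fiber. Its instantaneous bandwidth is also smaller. Recovering 12.5 THz would require residual second- and third-order dispersion of order 100 fs² and $10^4$ fs³.

The footprint could be reduced by folding. Losses near 5 ppm per mirror have been measured in a 2 m cavity [21]. If that value held over the 154 reflections of a folded cavity, Eq. (4) would still give 0.95 ms.

## 7 Conclusion

A photon can remain available for release on every clock cycle while rarely visiting the switch that releases it. Coupling an XPM loop to one empty cavity reduces the effective number of switch passes from $N$ to order $N^{1/3}$. With separately measured component losses, this predicts millisecond storage of 100 GHz telecom photons, two orders of magnitude beyond the lifetime of Ref. [1]. Whether those losses can be maintained in the assembled, phase-locked system remains to be tested.

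## Methods

### All-optical switching

If the two directions of a balanced Sagnac loop acquire phases $\phi_1$ and $\phi_2$, its reflection and transmission amplitudes are proportional to $(e^{i\phi_1}\pm e^{i\phi_2})/2$. A single control pulse imparting $\pi$ opens the switch. Two counter-propagating pulses, each imparting $\pi$, reverse the sign of the reflection.

The couplers of Ref. [1] pass 1060 nm light without splitting it, so the two pulses can enter through the two Sagnac ports. A dichroic mirror in the free-space arm serves the inner port. A circulator separates the signal input from the output, as in Ref. [9]. The measured 13 W peak control power for 105 m scales to about 140 W for 10 m.

### Geometry and stabilization

A 105 m Sagnac, a 77 m arm and a 154 m cavity give $T=1.03$ μs. The arm is locked so that the *undriven* reflection implements $Z$. Control pairs are then needed only at the $2m$ intermediate reflections without $Z$. Including input and output, the total is $4m+2=2L$ pulses.

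The condition $|\varphi|\ll\theta$ requires a round-trip path error well below 37 nm. For a 115 GHz band, it also requires a group-delay mismatch well below 0.4 ps.

The model assumes one transverse mode, with mode mismatch counted in $\varepsilon$. It also assumes control pulses that are flat over the signal, and losses and mirror transmission that are constant across the band.

# Supplementary Information

## S1 Exact storage efficiency

### S1.1 Transfer amplitude

Write $c=\cos\theta$ and $s=\sin\theta$. Place the reference planes at the end mirror and at the midpoint of the Sagnac fiber, and measure phases relative to propagation in the cavity. After absorbing constant phases, the coupling mirror is a real rotation. One round trip is

$$D\begin{pmatrix}c&s\\-s&c\end{pmatrix}D,\qquad D=\mathrm{diag}\big(e^{-\kappa/4},\,e^{-\varepsilon/4+i\varphi/2}\big),$$

which gives Eq. (1).

Define $\chi$ by $\cos\chi=c\cosh\gamma$. Since $\det M=1$ and $\operatorname{tr}M=2\cos\chi$, both components of $M^je_b=(a_j,b_j)^{\mathsf T}$ obey $x_{j+1}=2x_j\cos\chi-x_{j-1}$. The initial values $(0,1)$ and $(s,e^{-\gamma}c)$ give

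$$a_j=s\,\frac{\sin j\chi}{\sin\chi},\qquad b_j=\cos j\chi-c\sinh\gamma\,\frac{\sin j\chi}{\sin\chi}. \tag{S1}$$

The storage step

$$H=ZM=\begin{pmatrix}e^\gamma c&s\\s&-e^{-\gamma}c\end{pmatrix}$$

is symmetric, with determinant $-1$ and trace $2c\sinh\gamma$. Its eigenvalues are $e^\mu$ and $-e^{-\mu}$, where

$$\sinh\mu=c\sinh\gamma. \tag{S2}$$

Let $v=M^me_b$. The identity $M^{\mathsf T}=ZMZ$ implies $e_b^{\mathsf T}M^m=-v^{\mathsf T}Z$. Equation (2) therefore becomes

$$F_N=-e^{-N(\kappa/2+\gamma)}u_{n+1},\qquad u_k=v^{\mathsf T}H^kv=Pe^{k\mu}+Q(-e^{-\mu})^k. \tag{S3}$$

We have $u_0=a_m^2+b_m^2$, and the case $n=0$ gives $u_1=-b_L$. Hence

$$P=\frac{u_1+e^{-\mu}u_0}{2\cosh\mu},\qquad Q=\frac{e^{\mu}u_0-u_1}{2\cosh\mu}. \tag{S4}$$

Equations (S1)–(S4) are exact for every $\varphi$, with degenerate cases understood by continuity.

### S1.2 Proof of the main result

Let $\varphi=0$, so that $\gamma$ and $\mu$ are real and positive.

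*Step 1: transfer.* We show that $u_1\ge1$. By hypothesis, there is a $\delta\in(0,\pi/2)$ with $\sin\delta=\sinh\gamma/\tan\theta$. Since $\sin^2\chi=s^2-c^2\sinh^2\gamma$, we may take

$$\chi=g(\delta)=\arcsin(s\cos\delta).$$

Equation (S1) then reads $b_j=\cos(j\chi+\delta)/\cos\delta$.

The derivative

$$g'(\delta)=-\frac{s\sin\delta}{\sqrt{c^2+s^2\sin^2\delta}}$$

is nonpositive and decreasing on $[0,\pi/2]$. Thus $g$ is decreasing and concave, with $g(0)=\theta$ and $g(\pi/2)=0$. It follows that

$$\theta\,(1-2\delta/\pi)\le\chi\le\theta .$$

Because $L\theta=\pi$, we can write $L\chi=\pi-x$ with $0\le x\le2\delta$. Then $|\delta-x|\le\delta$, and

$$u_1=-b_L=\frac{\cos(\delta-x)}{\cos\delta}\ge1 .$$

*Step 2: storage.* The matrix $H$ is now real and symmetric. Therefore $P$ and $Q$ are squared projections of the real vector $v$, and both are nonnegative. For every $n\ge0$,

$$u_{n+1}\ge Pe^{(n+1)\mu}-Qe^{-(n+1)\mu}\ge e^{n\mu}\big(Pe^{\mu}-Qe^{-\mu}\big)=e^{n\mu}u_1\ge e^{n\mu}.$$

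*Step 3: decay rate.* Convexity gives $\sinh(c\gamma)\le c\sinh\gamma$, so $\mu\ge c\gamma$ by Eq. (S2). Hence

$$|F_N|^2\ge\exp\big[-\kappa N-2\gamma(N-nc)\big].$$

Finally, $N-nc=L+2n\sin^2(\theta/2)=2K$ and $4\gamma=\varepsilon-\kappa$. This proves Eq. (3). ∎

By Eq. (S3), the long-time power decay rate per round trip is $\kappa+2(\gamma-\mu)$. The inequality $\mu\ge c\gamma$ then gives Eq. (4).

For Eq. (5), note that $K\le f(L)=L/2+\pi^2N/(4L^2)$. At $L_*=(\pi^2N)^{1/3}$ we have $f(L_*)=3L_*/4$. Since $f'<1/2$, rounding up to an odd integer adds less than 1. The requirement $L\le N$ holds because $L_*+2\le N$ for $N\ge7$.

### S1.3 Phase noise

Let the $N-1$ intermediate reflections carry independent zero-mean Gaussian phase errors $\xi_j$ of variance $\sigma^2$. The amplitude $F_N$ is affine in each factor $e^{i\xi_j}$, so averaging replaces each factor by $e^{-\sigma^2/2}$. Increasing $\varepsilon$ by $\sigma^2$ has the same effect, but also attenuates the first and last half trips. Thus

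$$\langle F_N\rangle=e^{\sigma^2/2}F_N\big|_{\varepsilon\to\varepsilon+\sigma^2}.$$

Since $\langle|F_N|^2\rangle\ge|\langle F_N\rangle|^2$, Eq. (3) bounds the mean efficiency, with $\varepsilon+\sigma^2$ in both its hypothesis and its conclusion.

## S2 Spectral response

Take $L\to\infty$ with $w=\gamma/\theta$ and $n\theta^3>0$ fixed, and with $\operatorname{Re}w>0$. This is the scaling selected by Eq. (5).

Put $\rho=\sqrt{1-w^2}$. Then $\chi^2=\theta^2\rho^2+O(\theta^4)$, so Eq. (S1) gives $a_m\to\sin(\pi\rho/2)/\rho$, while $b_m$ stays bounded. Since $H\to Z$, we have $u_1-(a_m^2-b_m^2)\to0$. Equation (S4) therefore gives

$$P\to W=\frac{\sin^2(\pi\rho/2)}{\rho^2}.$$

The $Q$ term in Eq. (S3) is suppressed by $e^{-2n\operatorname{Re}\mu}\to0$. Equation (S2) gives $\gamma-\mu=\gamma\theta^2/2+O(\theta^5)$, so

$$N\gamma-n\mu=2\gamma K+O(\theta^2).$$

Substitution in Eq. (S3) yields the first part of Eq. (6).

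Dividing Euler's product for $\sin(\pi\rho/2)/\rho$ by its value at $\rho=1$ gives

$$W=\prod_{k\ge1}\Big(1+\frac{w^2}{4k^2-1}\Big)^2 .$$

Let $y=|\operatorname{Im}w|=|\varphi|/2\theta\le1/2$. Since $\operatorname{Re}(w^2)\ge-y^2$, each bracket has modulus at least $1-y^2/(4k^2-1)$. Using $\prod(1-x_k)\ge1-\sum x_k$ and $\sum_k(4k^2-1)^{-1}=1/2$, we obtain

$$|W|^2\ge(1-y^2/2)^4 .$$

This is the second part of Eq. (6). At the band edge it equals $(7/8)^4\approx0.586$.

## S3 Limit on holding and retrieval losses

We follow the overlap method of Ref. [18]. Let $|h\rangle$ and $|r\rangle$ be the unnormalized one-photon states under the commands "hold" and "read", with the output modes included. They are equal and normalized at the start of the latency interval. Let $x_j$ and $y_j$ be the probabilities lost from them at step $j$, and put $C=\coth(\varepsilon/2)>1$.

A passive step applies the same contraction $X$ to both states. Since $1-X^\dagger X\ge0$, the Cauchy–Schwarz inequality bounds the change in their overlap by $\sqrt{x_jy_j}$.

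A switch step acts on the range of a projector $\Pi$ by one of two operators, each of norm at most $e^{-\varepsilon/2}$. The overlap changes by at most $(1+e^{-\varepsilon})\|\Pi h\|\|\Pi r\|$, while

$$x_j\ge(1-e^{-\varepsilon})\|\Pi h\|^2,\qquad y_j\ge(1-e^{-\varepsilon})\|\Pi r\|^2 .$$

Every step therefore changes the overlap by at most $C\sqrt{x_jy_j}$. With $x=\sum x_j$ and $y=\sum y_j$, the final overlap satisfies $|1-\langle h|r\rangle|\le C\sqrt{xy}$.

Let $x'$ be the probability of output under "hold", and $y'$ the probability of remaining inside under "read". Then $x+x'=1-\eta_h\equiv p$ and $y+y'=1-\eta_r\equiv q$. Splitting the final overlap into output and internal modes gives

$$1\le C\sqrt{xy}+\sqrt{x'\eta_r}+\sqrt{\eta_hy'} .$$

The right side is the scalar product of $(\sqrt x,\sqrt{x'},\sqrt{\eta_h}/C)$ and $(C\sqrt y,\sqrt{\eta_r},C\sqrt{y'})$. Hence

$$(p+\eta_h)(q+\eta_r)=1\le(p+\eta_h/C^2)(C^2q+\eta_r).$$

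Expanding and dividing by $C^2-1$ gives $pq\ge\eta_h\eta_r/C^2$, which is Eq. (9). ∎

For our protocol, take $\kappa=0$ and start from the slowly decaying eigenvector of $H$. To first order in $\varepsilon$, each loss equals $\varepsilon$ times the sum of the lossless switch-loop populations. Light left in the cavity after reading has amplitude $O(\varepsilon)$ and contributes only at second order.

The loop population is $\sin^2(\theta/2)$ during storage. During retrieval it takes the values $\cos^2j\theta$ for $j=m+1,\dots,L$, which sum to $L/4+1/2$. Over the $m+1$ round trips of one latency interval,

$$p=\varepsilon(m+1)\sin^2\frac{\pi}{2L}+O(\varepsilon^2),\qquad q=\varepsilon\Big[\frac L4+O(1)\Big]+O(\varepsilon^2).$$

Taking $\varepsilon\to0$ and then $L\to\infty$ gives $pq/\varepsilon^2\to\pi^2/32$. The right side of Eq. (9), divided by $\varepsilon^2$, tends to $1/4$. The ratio of the two sides therefore tends to $\pi^2/8$.
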